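\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ZN}{\mathbb N}
\newcommand{\ZR}{\mathbb R}
\newcommand{\ZT}{\mathbb T}
\newcommand{\ZI}{\mathbb I}
\newcommand{\ZP}{\mathbb P}

\begin{document}

\title{A short proof of the sweeping out theorem for discrete measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25}
\keywords{discrete measures, strong sweeping out, Bellow problem, Borel--Cantelli lemmas}

\begin{abstract}
G.~A.~Karagulyan proved that convolutions with discrete measures on the circle are strong sweeping out, provided the measures concentrate near the origin and have no mass at it. We give a short self-contained proof. The required set is constructed directly, by means of the pigeonhole principle and the Borel--Cantelli lemmas.
\end{abstract}

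\maketitle

\section{Introduction}

Let $\mu_n$ be finite positive discrete measures on $\ZT=\ZR/\ZZ$, each with finitely or countably many atoms. Assume that
\begin{equation}\label{cond}
\mu_n(\{0\})=0,\qquad \lim_{n\to\infty}\mu_n((-\delta,\delta))=1\quad\text{for }0<\delta\le 1/2.
\end{equation}
For $\delta=1/2$ the arc is understood to be the whole circle, so that $\mu_n(\ZT)\to1$. The operators
\[
S_{\mu_n}f(x)=\int_\ZT f(x+t)\,d\mu_n(t)
\]
then approximate every continuous function uniformly. For bounded measurable functions even almost everywhere convergence fails. The following result of \cite{Bour} settled a question of A.~Bellow \cite{Bel}.

\begin{theorem}[J.~Bourgain]\label{T1}
Let $\mu_n=(\delta_{x_1}+\dots+\delta_{x_n})/n$, where $x_k\searrow0$. Then for some $f\in L^\infty(\ZT)$ the sequence $S_{\mu_n}f$ is not almost everywhere convergent.
\end{theorem}

Bourgain derived this from his entropy principle. Another solution of Bellow's problem is due to M.~Akcoglu, A.~del Junco and W.~Lee \cite{AJL}. S.~Kostyukovsky and A.~Olevskii \cite{KoOl} applied the entropy principle to all sequences with \eqref{cond}; see \cite{PaRo} for later work on singular measures. G.~A.~Karagulyan \cite{Kar} showed that the oscillation can be as large as possible.

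\begin{theorem}[G.~A.~Karagulyan]\label{T2}
Under condition \eqref{cond}, for every $\varepsilon>0$ there is a Borel set $E\subset\ZT$ with $|E|<\varepsilon$ such that
\begin{equation}\label{sso}
\limsup_{n\to\infty}S_{\mu_n}\ZI_E(x)=1,\qquad \liminf_{n\to\infty}S_{\mu_n}\ZI_E(x)=0
\end{equation}
for almost every $x\in\ZT$.
\end{theorem}

This conclusion is known as the strong sweeping out property (see \cite{Akc}). The only earlier proof known to us in this generality is the one in \cite{Kar}. It expands the atoms in a rational basis and counts points of generalized arithmetic progressions by equidistribution. It then forms sumsets with unique representation to disprove a maximal inequality. The set $E$ is finally supplied by a separate theorem \cite[\S7, Theorem~6]{Kar2}.

The proof below needs none of these steps. We attach to each point $x$ a set $K(x)\subset\ZN$. If $k\in K(x)$, then a typical translation drawn from $\mu_{n_k}$ removes $k$ from $K(x)$ and changes nothing else. We split $\ZN$ into blocks, and put $x$ in $E$ if the last block missed by $K(x)$ has a large even index. For almost every $x$, infinitely many blocks of each parity contain just one element of $K(x)$. Removing that element moves $x$ into $E$ or into its complement, according to the parity.

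Several ingredients are borrowed. Lemma~\ref{L1} is the classical relative density of Bohr's almost periods. The averaging over dilations in Lemma~\ref{L2} comes from \cite[Lemma~3]{Kar}, and frequencies that act almost trivially on some of the measures but not on others already occur in \cite{Bour}. The comparison between a product set and the points which miss it in exactly one coordinate is the idea of \cite[Lemma~6]{Kar}. Our blocks are arranged as in the tribes function of M.~Ben-Or and N.~Linial \cite{BeLi}. Random translations are a standard tool in divergence problems (see \cite{Ste}), and so is passing to a torus of high dimension (see \cite{Mon}). No result of these papers is used in the proof.

\section{Proof of the theorem}

We write $\{y\}$ for the fractional part of $y$ and $\|y\|$ for its distance from $\ZZ$. In the expressions $|t|$ and $\lambda t$ with $\lambda\in\ZR$, a point $t\in\ZT$ is represented in $(-1/2,1/2]$. Dividing $\mu_n$ by its total mass, for large $n$, does not affect \eqref{sso}. So we assume that the $\mu_n$ are probability measures. By \eqref{cond},
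\begin{equation}\label{mom}
\int_\ZT|t|\,d\mu_n(t)\to0 .
\end{equation}
Discreteness is needed only in the first lemma.

\begin{lemma}\label{L1}
Let $\sigma$ be a finite discrete measure on $\ZT$ and let $\eta>0$. There is a number $R>0$ such that for every $\lambda\in\ZR$ some integer $q$ satisfies
\[
|q-\lambda|\le R,\qquad \int_\ZT\|qt\|\,d\sigma(t)<\eta .
\]
\end{lemma}

\begin{proof}
Take a finite set $X$ and a number $\delta>0$ with $\sigma(\ZT\setminus X)+\delta\sigma(\ZT)<\eta$. Divide the torus $\ZT^X$ into finitely many cubes of side at most $\delta$, and colour each $p\in\ZZ$ by the cube containing $(pt)_{t\in X}$. Choose $R$ so large that every colour which occurs at all occurs in $[-R+1,R-1]$. Given $\lambda$, take $p$ in this interval with the same colour as $\lfloor\lambda\rfloor$, and put $q=\lfloor\lambda\rfloor-p$. Then $|q-\lambda|\le R$, and $\|qt\|\le\delta$ for $t\in X$, which gives the bound on the integral.
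\end{proof}

\begin{lemma}\label{L2}
For any numbers $\varepsilon_k>0$, $k=1,2,\ldots$, there are a subsequence $\nu_k=\mu_{n_k}$ and integers $q_k$ such that
\begin{gather}
\nu_k\{t:\ \|q_kt\|<\varepsilon_k\}<6\varepsilon_k,\quad k=1,2,\ldots,\label{diag}\\
\sum_{k}\sum_{i\ne k}\int_\ZT\|q_it\|\,d\nu_k(t)<\infty.\label{off}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $\nu_i$ and $q_i$ have been chosen for $i<k$. Let $R$ be given by Lemma~\ref{L1} for $\sigma=\sum_{i<k}\nu_i$ and $\eta=2^{-k}$ (with $\sigma=0$ if $k=1$). By \eqref{mom} we can take $n_k$ larger than the preceding indices and so large that $\nu_k=\mu_{n_k}$ satisfies
\begin{gather}
\sum_{i<k}\int_\ZT\|q_it\|\,d\nu_k(t)<2^{-k},\label{a1}\\
\nu_k\{t:\ R|t|>\varepsilon_k\}<\varepsilon_k.\label{a2}
\end{gather}
For each $t\neq0$ the set $\{\lambda\in\ZR:\ \|\lambda t\|<2\varepsilon_k\}$ is periodic and has density at most $4\varepsilon_k$. Since $\nu_k(\{0\})=0$, Fubini's theorem and bounded convergence give
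\[
\lim_{T\to\infty}\frac1T\int_0^T\nu_k\{t:\ \|\lambda t\|<2\varepsilon_k\}\,d\lambda\le4\varepsilon_k .
\]
Hence there is a $\lambda$ with
\begin{equation}\label{a3}
\nu_k\{t:\ \|\lambda t\|<2\varepsilon_k\}<5\varepsilon_k .
\end{equation}
By the choice of $R$, some integer $q_k$ satisfies $|q_k-\lambda|\le R$ and
\begin{equation}\label{a4}
\sum_{i<k}\int_\ZT\|q_kt\|\,d\nu_i(t)<2^{-k}.
\end{equation}
This completes the inductive step. As $\|q_kt\|\ge\|\lambda t\|-R|t|$, the bounds \eqref{a2} and \eqref{a3} imply \eqref{diag}. Summing \eqref{a1} and \eqref{a4} over $k$ gives \eqref{off}.
\end{proof}

Now let $0<\varepsilon_k<1$ and $\varepsilon_k\to0$, and take $\nu_k$ and $q_k$ from Lemma~\ref{L2}. Given phases $\theta_k\in\ZT$, define
\begin{equation}\label{K}
B_k=\{x\in\ZT:\ \{q_kx+\theta_k\}<\varepsilon_k\},\qquad K(x)=\{k\in\ZN:\ x\in B_k\}.
\end{equation}

\begin{lemma}\label{L3}
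For any choice of the phases, almost every $x\in\ZT$ satisfies
\begin{equation}\label{erase}
\nu_k\big\{t:\ K(x+t)=K(x)\setminus\{k\}\big\}\to1\quad\text{as }k\to\infty,\ k\in K(x).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\int_\ZT|\ZI_{B_i}(x+t)-\ZI_{B_i}(x)|\,dx\le2\|q_it\| .
\]
Indeed, this is trivial if $q_i=0$. Otherwise $x\mapsto q_ix+\theta_i$ preserves measure, so the integral is the measure of the symmetric difference of an arc and its translate by $q_it$. Put
\[
r_k(x)=\sum_{i\ne k}\int_\ZT|\ZI_{B_i}(x+t)-\ZI_{B_i}(x)|\,d\nu_k(t).
\]
Then \eqref{off} gives $\sum_k\int_\ZT r_k(x)\,dx<\infty$, and so $r_k(x)\to0$ almost everywhere.

Let $k\in K(x)$. The points $t$ for which $K(x+t)$ and $K(x)$ differ at some index $i\ne k$ have $\nu_k$-measure at most $r_k(x)$. If $k\in K(x+t)$, then $x$ and $x+t$ both lie in $B_k$, which forces $\|q_kt\|<\varepsilon_k$. By \eqref{diag}, the measure in \eqref{erase} is therefore at least $1-r_k(x)-6\varepsilon_k$.
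\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Split $\ZN$ into consecutive blocks $D_3,D_4,\ldots$ with $\#D_j=j$, and set
\[
a_j=\frac1{j\log^2j},\qquad \varepsilon_k=1-a_j^{1/j}\quad\text{for }k\in D_j .
\]
Then $0<\varepsilon_k<1$ and $\varepsilon_k\to0$. Define $K(x)$ by \eqref{K}, with the phases $\theta_k$ independent and uniformly distributed on $\ZT$. For each fixed $x$ the events $k\in K(x)$ are independent and have probabilities $\varepsilon_k$. Hence
\begin{align*}
\ZP\big(K(x)\cap D_j=\varnothing\big)&=a_j,\\
\ZP\big(\#(K(x)\cap D_j)=1\big)&=ja_j\big(a_j^{-1/j}-1\big)\ge a_j\log\frac1{a_j}\ge\frac1{j\log j},
\end{align*}
where we used $e^u-1\ge u$. The series $\sum a_j$ converges, whereas $\sum1/(j\log j)$ diverges both over even and over odd $j$. Different blocks are independent, so by the two Borel--Cantelli lemmas the following statements hold with probability one:
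\begin{enumerate}
\item[(a)] $K(x)$ meets all but finitely many of the blocks;
\item[(b)] $\#(K(x)\cap D_j)=1$ for infinitely many even $j$ and infinitely many odd $j$.
\end{enumerate}
By Fubini's theorem we can fix the phases so that (a) and (b) hold for almost every $x$.

For $x\in\ZT$ let $L(x)$ be the largest $j$ with $K(x)\cap D_j=\varnothing$, and let $L(x)=0$ if there is no largest such $j$. This is a finite Borel function, so $|\{x:\ L(x)>N\}|<\varepsilon$ for some $N\in\ZN$. Define
\[
E=\{x\in\ZT:\ L(x)\text{ is even and }L(x)>N\}.
\]
Then $|E|<\varepsilon$.

Almost every $x$ satisfies (a), (b) and \eqref{erase}; fix such a point. Suppose that $j>\max\{L(x),N\}$ and $K(x)\cap D_j=\{k\}$. The set $K(x)\setminus\{k\}$ misses $D_j$. By (a) and the definition of $L(x)$, it meets every later block. Therefore
\[
K(x+t)=K(x)\setminus\{k\}\quad\Longrightarrow\quad L(x+t)=j,
\]
and for such $t$ we have $x+t\in E$ if and only if $j$ is even. By (b), we can let $j$, and with it $k$, tend to infinity with $j$ of either parity. It follows from \eqref{erase} that $S_{\nu_k}\ZI_E(x)$ tends to $1$ along the even $j$ and to $0$ along the odd $j$. Since $\nu_k=\mu_{n_k}$ and $0\le S_{\mu_n}\ZI_E\le1$, this proves \eqref{sso}.
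\end{proof}

\end{document}
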